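\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}

\title{Critical networks can count:\\ From finite-pool queues to Kauffman's attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kauffman's critical random Boolean network on $n$ nodes and ask how the length of its attractors grows with $n$. Both a power law and a stretched exponential have been proposed. Let $T_n$ be the maximum, the average or the median of the attractor lengths of one network. We prove that $T_n$ obeys no scaling law: the exponent $\log\log T_n/\log n$ does not converge, even in distribution. Every rational exponent in $[0,1/3]$ occurs with probability bounded away from zero, and no larger exponent does. We also show that the expected attractor length is exponential in $n$, however the attractors are weighted. The proofs describe the network by the busy periods of two critical finite-pool queues. The part that neither queue serves can simulate any prescribed machine with a memory of order $n^{1/3}$.
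\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies the attractors of the random Boolean network that Kauffman \cite{Kau} introduced in 1969 as a model of gene regulation. Each of $n$ nodes holds one bit, reads $K$ randomly chosen nodes, and updates its bit by a randomly chosen rule. All nodes update simultaneously, so every initial state leads to a cycle, called an \emph{attractor}. The original model has $K=2$ and uniformly distributed rules. It lies on the critical line between an ordered and a chaotic phase \cite{DP}, and the growth of its attractor lengths has been debated since it was introduced.

Kauffman's simulations suggested lengths of order $\sqrt n$. Bastolla and Parisi \cite{BP} found that the distribution broadens with $n$, and proposed a stretched-exponential scale. Lynch \cite{Lyn} proved that the expected length of the attractor reached from a random state is superpolynomial, and Samuelsson and Troein \cite{ST} showed the same for the expected number of attractors. In the physics literature it was derived that about $n^{2/3}$ nodes fail to freeze and that about $n^{1/3}$ of them determine the attractors \cite{SK,KMD,SS}. The latter nodes form simple loops and a bounded number of \emph{complex components}. Loops are well understood, because they are the only components in the model with $K=1$ \cite{DMG,FS,Bav}. The simplest complex components were examined in \cite{KD}. We know of no proof in the literature that complex components produce stretched-exponential attractors with non-vanishing probability.

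We prove that they do, and that the largest scale is $\exp(\Theta(n^{1/3}))$. They also produce intermediate scales, with probabilities that keep oscillating as $n$ grows, so that the growth exponent has no limit law. These results give all attractors equal weight or take the longest one. For the attractor reached from a random state we determine the order of the logarithm of the upper tail and of the mean. We do not determine its median.

Our starting point is the idea of Bet, van der Hofstad and van Leeuwaarden \cite{BHL} that a critical directed random graph can be explored as a queue with a finite pool of customers, whose arrival times depend on their jobs. Depletion of the pool then yields a Brownian motion with negative quadratic drift, and a head start yields a long busy period. We use this idea twice. In the first queue the job of a node is its rule, and the node arrives once its output is known. The second queue removes the nodes that merely follow others, and its head start is the set of nodes that remain. Together they show that a complex component of any given shape has non-vanishing probability.

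The wires of such a component have unrelated random lengths of order $n^{1/3}$, so signals sent along different wires do not arrive together. This is the main obstacle to computing with it. We overcome it by sending all signals through the same wires, in different orders and in different residue classes of time. Time sharing of one node with delayed feedback is known in machine learning \cite{App,Ste}, where the designer chooses the delays. Encoding computations to disprove convergence is a classical method for logical limit laws \cite{CHS,ShS}.

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:overview} formulates the simulation theorem and analyzes the two queues. The proofs are completed in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what remains open.

\section{Model description}\label{sec:model}

Fix $K\in\{2,3,4\}$. Every node $v\in[n]$ has $K$ \emph{slots}, and slot $j$ points to a uniformly chosen node $i_v(j)$, called an \emph{input} of $v$. The node also has a rule $f_v:\{0,1\}^K\to\{0,1\}$, each value of which equals one with probability $p_n$. All choices are independent. The dynamics is
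\begin{equation}\label{eq:dynamics}
x_v(t+1)=f_v\big(x_{i_v(1)}(t),\ldots,x_{i_v(K)}(t)\big).
\end{equation}
We assume throughout that, for some $\beta\in\mathbb R$,
\begin{equation}\label{eq:crit}
\rho_n:=2Kp_n(1-p_n)=1+\beta n^{-1/3}+o(n^{-1/3}).
\end{equation}
Kauffman's model is the case $K=2$, $p_n=1/2$.

A \emph{trajectory} is a solution of \eqref{eq:dynamics} indexed by $t\in\Z$. Since the state space is finite, every trajectory is periodic. An attractor is a trajectory up to time shift, and its length is the least period. We write $T_n^-$ and $T_n^+$ for the smallest and the largest attractor length. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line, and $n$ is always large.

\begin{remark}[The freezing queue]\label{rem:queue}
Regard the nodes as customers. A node \emph{arrives} when its rule becomes constant after substituting the values of the nodes served so far, the remaining slots being treated as distinct variables. This constant is its value. The nodes with constant rules are present at time zero. Nodes are served one at a time in order of arrival, with ties broken by index. The nodes served in the first busy period are the frozen nodes of \cite{Fly,KMD}. Let $\mathcal U$ be the set of the other nodes, and let $U_n=|\mathcal U|$.
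\end{remark}

\begin{remark}[The core]\label{rem:core}
Substitute the frozen values into the rules of the nodes in $\mathcal U$, and discard the slots on which a rule no longer depends. This gives the \emph{reduced network}. Then repeatedly delete a node that is an input of no remaining node. We call the result the \emph{core} and denote its size by $R_n$.

On a trajectory every frozen node equals its value, by induction on the order of service. The deleted nodes, taken in reverse order of deletion, are determined by the past of the core. Hence restriction to the core is a bijection on trajectories that preserves least periods. In particular,
\begin{equation}\label{eq:TR}
T_n^+\le 2^{R_n}.
\end{equation}
A \emph{loop} is a cycle of nodes that have one input each. The periods of a loop of length $\ell$ divide $2\ell$.
\end{remark}

\subsection{The length of the attractors}

The first result identifies the largest scale.

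\begin{theorem}[Stretched-exponential attractors]\label{th:stretched}
There are $c,C>0$ such that, for every $\lambda>0$,
\begin{equation}
0<\liminf_{n\to\infty}\Pp(\log_2T_n^+\ge\lambda n^{1/3})\le\limsup_{n\to\infty}\Pp(\log_2T_n^+\ge\lambda n^{1/3})\le C\e^{-c\lambda^{3/2}}.
\end{equation}
\end{theorem}

Now list the lengths of all attractors of the network. Let $T_n$ be the maximum, the average or the median of this list, and put
\begin{equation}
\Theta_n:=\frac{\log(1+\log_2T_n)}{\log n}.
\end{equation}
A power law would give $\Theta_n\to0$, and a law $\exp(n^{\theta+o(1)})$ would give $\Theta_n\to\theta$. Our main result excludes these laws and all their mixtures.

\begin{theorem}[Absence of a scaling law]\label{th:main}
For each of the three choices of $T_n$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item For every rational $\theta\in[0,1/3]$ there is $c_\theta>0$ such that
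\[\liminf_{n\to\infty}\Pp(|\Theta_n-\theta|\le\varepsilon)\ge c_\theta\qquad\text{for all }\varepsilon>0.\]
\item There is $c>0$ such that
\[\limsup_{n\to\infty}\Pp(|\Theta_n-\theta|\le\varepsilon)\ge c\qquad\text{for all }\theta\in[0,1/3]\text{ and }\varepsilon>0.\]
Consequently, $\Theta_n$ does not converge in distribution.
\end{enumerate}
\end{theorem}

The last result concerns all attractors at once. It therefore applies to the attractor reached from any initial state, random or not.

\begin{theorem}[Upper tail and mean]\label{th:tail}
There are $c,C>0$ such that, uniformly in $(\log n)^{4/3}\le\lambda\le cn^{2/3}$,
\begin{equation}\label{eq:tail}
\e^{-C\lambda^{3/2}}\le\Pp(\log_2T_n^-\ge\lambda n^{1/3})\le\Pp(\log_2T_n^+\ge\lambda n^{1/3})\le C\e^{-c\lambda^{3/2}}.
\end{equation}
Moreover, $\e^{cn}\le\E[T_n^-]\le\E[T_n^+]\le2^n$.
\end{theorem}

We compare these results with earlier ones. For the models considered here, Theorem \ref{th:tail} raises the superpolynomial bound of \cite{Lyn} to an exponential one. Thus the stretched exponential of \cite{BP} does not describe the mean, although it does appear with non-vanishing probability in Theorem \ref{th:stretched}. Theorem \ref{th:main} separates $K=2$ from $K=1$. In the latter model there are typically $O(\log n)$ loops and nothing else, so that $\Theta_n\to0$ in probability.

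\section{Overview of the proofs}\label{sec:overview}

Let $\Sigma$ be a finite set and $G:\Sigma^2\to\Sigma$ a map. For positive integers $a,b$, the \emph{delay system} $(G,a,b)$ is the recursion
\begin{equation}\label{eq:delay}
y_s=G(y_{s-a},y_{s-b}),\qquad s\in\Z.
\end{equation}
All its solutions are periodic. A Boolean network \emph{simulates} $(G,a,b)$ with slowdown $M$ if its trajectories can be listed as follows: $M$ trajectories of least period $MP$ for each solution of least period $P$, and at most $2^M$ further trajectories, of period at most $M$.

\begin{theorem}[Every delay system occurs]\label{th:universal}
For every $G$ and every $\lambda>0$ there are $M,c,C$ such that the following has probability at least $c$. The core is the disjoint union of at most $3\log n$ loops and a network that simulates $(G,a,b)$ with slowdown $M$, where $a,b\in[\lambda n^{1/3},Cn^{1/3}]$ are coprime and $a+b$ is odd.
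\end{theorem}

Theorem \ref{th:universal} accounts for all trajectories, so it gives upper bounds as well as lower bounds. Theorems \ref{th:stretched} and \ref{th:main} will follow by choosing a map $G$ that measures $a+b$ and then counts for a prescribed time. We begin with the two queues.

\subsection{Preliminaries}

A rule with $j$ free slots is non-constant with probability $c_j=1-p_n^{2^j}-(1-p_n)^{2^j}$, whatever the values in its other slots. Put
\begin{equation}
g_n(z):=\sum_{j=1}^K\binom Kjz^j(1-z)^{K-j}c_j .
\end{equation}
We have $Kc_1=\rho_n$. When $\rho_n=1$, we also have $c_2=2/K-1/(2K^2)$ and $c_K<1$, and $c_3=1471/2048<3/4$ if $K=4$. Hence $jc_1-c_j\ge c$ for $2\le j\le K$. It follows that, on $[0,1]$,
\begin{equation}\label{eq:g}
cz^2\le\rho_nz-g_n(z)\le Cz^2,\qquad cz\le g_n(z)\le1-c,
\end{equation}
and that $\rho_nz-g_n(z)\sim\frac{K-1}{4K}z^2$ as $z\to0$ and $n\to\infty$. Let $\xi_1,\ldots,\xi_n$ be independent and uniform on $[0,1]$, and let $N_n(k)=\#\{i:\xi_i\le g_n(k/n)\}$. The Markov chain in the next lemma also appears in \cite{SS}.

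\begin{lemma}[The pool of the freezing queue]\label{lem:pool}
The variable $U_n$ is distributed as $\max\{k\le n:N_n(k)\ge k\}$. Given $\mathcal U$, with $|\mathcal U|=m\ge1$, the nodes of the reduced network are i.i.d. Each has a number $D\ge1$ of slots and a rule, and given these its inputs are independent and uniform on $\mathcal U$. Moreover,
\begin{equation}\label{eq:D}
\Pp(D\ge2)\le Cm/n,\qquad\Pp(D\ge3)\le C(m/n)^2.
\end{equation}
Identity and negation are equally likely, and each rule that depends on exactly two slots has probability at least $cm/n$.
\end{lemma}

\begin{proof}
A history of the queue records which nodes have arrived, at which steps and with which values. It determines the successive substitutions. The event that a given history occurs is therefore an intersection of events, one for each node, that involve only the rule and the inputs of that node. Given a history with $k$ unserved nodes, the nodes still in the pool are thus independent. Each is conditioned only on being non-constant under the current substitution, an event of probability $g_n(k/n)$. It stays in the pool during the next service with probability $g_n((k-1)/n)/g_n(k/n)$.

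So the pool size evolves as $N_n(n),N_n(n-1),\ldots$ until the queue length $k-N_n(k)$ vanishes. This proves the first claim. At that moment the nodes of $\mathcal U$ are independent and conditioned on an event of probability $g_n(m/n)$. This event does not involve the targets of the free slots, and the law of the reduced rule does not depend on the frozen values. Without the conditioning, at least $j$ slots are free with probability at most $C(m/n)^j$, and a given reduced rule on two slots has probability at least $c(m/n)^2$. Now divide by $g_n(m/n)$ and use \eqref{eq:g}. Identity and negation are exchanged by negating all arguments of $f_v$ that belong to free slots, which preserves its law.
\end{proof}

\begin{lemma}[The end of the first busy period]\label{lem:U}
For all $m$,
\begin{equation}\label{eq:Utail}
\Pp(U_n\ge m)\le C\exp(-cm^3/n^2).
\end{equation}
Furthermore, $n^{-2/3}U_n$ converges in distribution to the last zero of
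\begin{equation}
W(t)=\beta t-\frac{K-1}{4K}t^2+B(t),
\end{equation}
where $B$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
For \eqref{eq:Utail} we may assume that $m\ge Cn^{2/3}$. Then \eqref{eq:crit} and \eqref{eq:g} give $k-ng_n(k/n)\ge cm^2/n$ for $m\le k\le n$. The process
\[
\big(N_n(k)-ng_n(k/n)\big)\big/\big(1-g_n(k/n)\big)
\]
is a martingale in $k$. At $k=2m\wedge n$ it is a sum of independent bounded centered variables with total variance at most $Cm$. By the maximal form of Bernstein's inequality, $N_n(k)\ge k$ for some $k\in[m,2m]$ with probability at most $\exp(-cm^3/n^2)$. Summing over dyadic blocks proves \eqref{eq:Utail}.

The points $n\xi_i$ in $[0,Cn^{2/3}]$ can be coupled to agree with a unit-rate Poisson process with probability $1-O(n^{-1/3})$. The functional central limit theorem and the expansion of $g_n$ therefore give
\[
n^{-1/3}\big(N_n(\lfloor tn^{2/3}\rfloor)-\lfloor tn^{2/3}\rfloor\big)\stackrel{\mathrm d}{\to}W(t),
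\]
uniformly on compact sets. For $0<t<t'$, the variable $\max_{[t,t']}W$ is the sum of $W(t)$ and an independent variable, so it has no atoms. Together with \eqref{eq:Utail}, this shows that $\Pp(U_n\ge tn^{2/3})\to\Pp(\max_{s\ge t}W(s)\ge0)$.
\end{proof}

The limit has the same form as in \cite{BHL}. It is seen in reversed time, because the freezing queue becomes critical only when its pool is almost exhausted. Since $\Pp(W(1)\ge0)>0$, we can fix $C_0$ such that
\begin{equation}\label{eq:Ubulk}
\Pp(n^{2/3}\le U_n\le C_0n^{2/3})\ge c.
\end{equation}

We now condition on $\mathcal U$, with $|\mathcal U|=m$, and write $\Pp_m$ for the conditional law. A set $S\subseteq\mathcal U$ is the node set of the core if and only if
\begin{enumerate}[label=(\alph*)]
\item the set of all inputs of nodes in $S$ equals $S$, and
\item the nodes in $\mathcal U\setminus S$ span no directed cycle.
\end{enumerate}
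These two events depend on disjoint sets of nodes and are independent. Let $q_m(r)$ be the probability of (b) when $|S|=r$.

\begin{lemma}[A queue with a head start]\label{lem:headstart}
For $1\le r\le m$ we have $q_m(r)\le r/m$. If $m\le C_0n^{2/3}$, then also $q_m(r)\ge cr/m$.
\end{lemma}

\begin{proof}
Put the nodes of $S$ in a queue, and let any other node arrive when all its inputs have been served. Then (b) says that the first busy period serves every node. By the argument of Lemma \ref{lem:pool}, the arrival times may be taken to be i.i.d.\ variables $\tau_1,\ldots,\tau_{m-r}$ with $\Pp(\tau_i\le k)=\E[(k/m)^D]$. Thus $q_m(r)$ is the probability of
\[
\mathcal B=\{r+\#\{i:\tau_i\le k\}>k\text{ for all }k<m\}.
\]
Let $\Pp^0$ be the law under which the $\tau_i$ are uniform on $[m]$. By the cycle lemma \cite{DM}, exactly $r$ of the $m$ simultaneous cyclic shifts of $(\tau_i)$ belong to $\mathcal B$. So $\Pp^0(\mathcal B)=r/m$, and the upper bound follows because the true arrival times are stochastically larger.

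Let $\Delta$ be the maximum of $|\#\{i:\tau_i\in I\}-(m-r)|I|/m|$ over cyclic intervals $I\subseteq[m]$. It is invariant under cyclic shifts. Hence $\E^0[\Delta\mid\mathcal B]=\E^0[\Delta]\le C\sqrt m$, by the Dvoretzky--Kiefer--Wolfowitz inequality. With $\pi_j=\Pp(D=j)$, the likelihood ratio $\mathcal L$ of the true law with respect to $\Pp^0$ is at least $\prod_i(\pi_1+\pi_2(2\tau_i-1)/m)$. Also,
\[
\sum_i\Big(\frac{2\tau_i-1}m-1\Big)=-\frac2m\sum_{k=0}^{m-1}\Big(\#\{i:\tau_i\le k\}-\frac{(m-r)k}m\Big)\ge-2\Delta .
\]
Using \eqref{eq:D} and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we get $\log\mathcal L\ge-2\pi_2\Delta-Cm^3/n^2$. Therefore $\E^0[\log\mathcal L\mid\mathcal B]\ge-C$, and Jensen's inequality gives $q_m(r)=\frac rm\E^0[\mathcal L\mid\mathcal B]\ge cr/m$.
\end{proof}

\begin{lemma}[The size of the core]\label{lem:R}
Uniformly in $\lambda>0$, we have $\Pp(R_n\ge\lambda n^{1/3})\le C\e^{-c\lambda^{3/2}}$.
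\end{lemma}

\begin{proof}
Fix $S$ of size $r$, and let $r+J\le Kr$ be its number of slots. A partition of the slots into $r$ blocks is determined by the $J$ pairs that are consecutive within a block. So at most $r!(K^2r^2/2)^J/J!$ choices of the inputs satisfy (a). Write $(m)_r=m!/(m-r)!$. Since $(K^2r^2/2m)^J/J!\le(2K^2)^J\e^{r^2/4m}$, Lemma \ref{lem:headstart} and \eqref{eq:D} give
\[
\Pp_m(R_n=r)\le\frac rm\frac{(m)_r}{m^r}\e^{r^2/4m}\,\E[(2K^2)^J]\le\frac rm\exp\Big(\frac12-\frac{r^2}{4m}+\frac{Crm}n\Big).
\]
Let $m_0=\varepsilon\lambda^{1/2}n^{2/3}$, with $\varepsilon$ a small constant. For $m\le m_0$ and $r\ge\lambda n^{1/3}$ we have $Crm/n\le r^2/8m$. The sum over these $r$ is then at most $C\exp(-\lambda^2n^{2/3}/16m_0)$. Finally, \eqref{eq:Utail} bounds $\Pp(U_n>m_0)$.
\end{proof}

By \eqref{eq:TR}, Lemma \ref{lem:R} proves the upper bounds in Theorems \ref{th:stretched} and \ref{th:tail}.

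\section{Proving the main results}\label{sec:proofs}

\subsection{Construction of the simulator}

We first replace \eqref{eq:delay} by a recursion for a single bit, in which each delay is used once and is restricted only by a congruence. Addition modulo two is denoted by $\oplus$.

\begin{lemma}[Time sharing]\label{lem:sharing}
For every $G$ there are integers $d,h,M$, residues $r_1,\ldots,r_{d+2}$ modulo $M$, and $M$-periodic functions $\sigma_0,\ldots,\sigma_{d+2}:\Z\to\{0,1\}$ with the following property. Let $u_i\equiv r_i$ be positive integers and $u=u_1+\cdots+u_d$. Then
\begin{equation}\label{eq:ab}
a=(hu+u_{d+1})/M,\qquad b=(hu+u_{d+2})/M
\end{equation}
are integers, and the solutions of
\begin{equation}\label{eq:hub}
x_t=\sigma_0(t)\oplus\bigvee_{i=1}^{d+2}\big(\sigma_i(t)\wedge x_{t-u_i}\big),\qquad t\in\Z,
\end{equation}
are in bijection with those of \eqref{eq:delay}. A shift of $x$ by $M$ corresponds to a shift of $y$ by one.
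\end{lemma}

\begin{proof}
Embed $\Sigma$ in a Boolean cube and extend $G$ to the cube with values in $\Sigma$. This does not change the solutions. Compute $G$ by a circuit of NOR gates $1,\ldots,h$, in which every output bit is a gate. Then \eqref{eq:delay} is equivalent to a system in which the value $z_\alpha(s)$ of gate $\alpha$ is the NOR of some arguments, each of the form
\[
z_{\alpha'}(s)\ \text{ with }\alpha'<\alpha,\qquad z_{\alpha'}(s-a),\qquad\text{or}\qquad z_{\alpha'}(s-b).
\]
Call each argument an \emph{arc} from $\alpha'$ to $\alpha$. Number the arcs $1,\ldots,d$ and read these numbers cyclically. By repeating an arc we may assume that $d\ge3$.

We draw the circuit in $\Z^d$, placing gate $\alpha$ at $\alpha\one$, where $\one=(1,\ldots,1)$. A step of type $i\le d$ adds the unit vector $e_i$. A step of type $d+1$ or $d+2$ adds $-h\one$. Arc $j$ is drawn as the path from $\alpha'\one$ that takes $\nu$ steps of type $j$, then $\nu$ of type $j+1$, and so on cyclically, ending with $\nu$ of type $j-1$. For an undelayed arc we take $\nu=\alpha-\alpha'$. For an arc with delay $a$ (resp.\ $b$) we take $\nu=\alpha-\alpha'+h$ and insert one step of type $d+1$ (resp.\ $d+2$) after the first step. In all cases $\nu\ge1$ and the path ends at $\alpha\one$.

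At an interior point $P$ of path $j$, the only cyclic index $i$ with $P_i>P_{i-1}$ is $i=j$. So $P$ is not a gate and lies on no other path. Nor does a path visit a point twice. Indeed, the coordinate sum increases except at the inserted step, so only the point $\alpha'\one+e_j$ could recur. But after the inserted step, coordinate $j-1$ stays at $\alpha'-h$ until coordinates $j$ and $j+1$ have become equal, and they remain equal.

Choose a homomorphism $\mu:\Z^d\to\Z/M\Z$ that is injective on the finitely many points used. Let $r_i$ be the image of a step of type $i$. Since $u\equiv\mu(\one)$, the numbers in \eqref{eq:ab} are integers. Let $\sigma_0(t)=1$ exactly when $t\equiv\mu(P)$ for a gate $P$. For $i\ge1$, let $\sigma_i(t)=1$ exactly when $t\equiv\mu(P)$ for a point $P$ that some path enters by a step of type $i$.

Equation \eqref{eq:hub} now says three things. On unused residues $x$ vanishes. At the residue of an interior point, $x$ copies the value at the preceding point of the path. At the residue of a gate, $x$ is the NOR of the incoming values. Put $z_\alpha(s)=x_{Ms+\alpha u}$. The total delay along an arc from $\alpha'$ to $\alpha$ is $(\alpha-\alpha')u$ plus $0$, $Ma$ or $Mb$, according to its kind. Hence $z$ solves the gate system. Conversely, each solution $z$ extends to exactly one $x$.
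\end{proof}

The network must also generate the functions $\sigma_i$, without creating unwanted long trajectories. For this we use a \emph{clock}
\begin{equation}\label{eq:clock}
o_t=o_{t-w}\vee o_{t-w'},\qquad\gcd(w,w')=M.
\end{equation}
A solution is periodic and satisfies $o_t\ge o_{t-w}$, so $o_t=o_{t-w}$. The same holds for $w'$. Thus the solutions of \eqref{eq:clock} are exactly the $2^M$ sequences with period $M$.

Define $\tilde\sigma_i(t)=\sigma_i(r)$ if $o_{t-r}$ is the only one among $o_t,\ldots,o_{t-M+1}$ that equals $1$, and $\tilde\sigma_i(t)=0$ if there is no such $r$. Replace $\sigma_i$ by $\tilde\sigma_i$ in \eqref{eq:hub}. For the $M$ clocks that indicate a single residue class, this gives a time shift of \eqref{eq:hub}. For every other clock it gives $x\equiv0$. The solutions $(o,x)$ therefore form the list required of a simulator.

Write each $\tilde\sigma_i$ as a Boolean formula in the variables $o_{t-r}$. Any occurrence of $o_{t-r}$ may be replaced by $o_{t-v}$ with $v\equiv r$ modulo $M$. The recursion for $x$ then reads
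\begin{equation}\label{eq:formula}
x_t=\Phi(x_{t-u_1},\ldots,x_{t-u_{d+2}},o_{t-v_1},\ldots,o_{t-v_e}),
\end{equation}
where each $v_i$ has a prescribed residue and each argument occurs once in the formula $\Phi$. Absorbing negations, we view $\Phi$ as a binary tree of gates, each depending on both of its inputs.

Take this tree, with root $x$, and the OR gate of \eqref{eq:clock}, with root $o$. Distribute the output of each root to the arguments that use it, through a binary tree of \emph{forks}. There are $d+e+4$ arguments in all. The resulting directed graph $H$ thus has $J:=d+e+2$ gates, $J$ forks and $3J$ edges, which we call \emph{wires}.

For $\boldsymbol\ell=(\ell_1,\ldots,\ell_{3J})$ with all $\ell_i\ge2$, let $H(\boldsymbol\ell)$ be obtained by subdividing wire $i$ into $\ell_i$ edges. We allow the rules identity and negation on nodes with one input, provided that every wire carries an even number of negations. Here a fork counts as part of the wire that enters it. The two roots then satisfy \eqref{eq:clock} and \eqref{eq:formula}, and their past determines all other nodes. Each delay is the total length of a route from a root to a root. Each route has a \emph{private} wire, lying on no other route, namely the wire that joins its last fork to its first gate.

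Call $\boldsymbol\ell$ \emph{admissible} if the $u_i$ and $v_i$ have their prescribed residues, $\gcd(w,w')=M$, and the numbers $a,b$ in \eqref{eq:ab} are coprime with odd sum. For admissible $\boldsymbol\ell$, the network $H(\boldsymbol\ell)$ simulates $(G,a,b)$ with slowdown $M$.

\subsection{Proof of Theorem \ref{th:universal}}

Let $L=\lceil\lambda Mn^{1/3}\rceil$. For $\boldsymbol\ell\in[L,2L]^{3J}$ we have $a,b\in[\lambda n^{1/3},Cn^{1/3}]$. We claim that at least $cL^{3J}$ of these vectors are admissible.

Fix the lengths of the wires that are not private. Each congruence is then a condition on one private wire, met by a proportion $1/M+o(1)$ of its lengths. Once $u_1,\ldots,u_d$ are fixed, the pairs $(a,b)$ and $(w/M,w'/M)$ range independently over boxes in $[1,CL]^2$ with sides $L/M+O(1)$. In such a box, the proportion of coprime pairs with odd sum is at least $\frac12-\sum_{p\ge3}p^{-2}-o(1)>\frac14$, where $p$ runs over primes. This proves the claim.

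By \eqref{eq:Ubulk}, it suffices to work under $\Pp_m$ with $n^{2/3}\le m\le C_0n^{2/3}$. Then $L$ is of order $\sqrt m$. Fix $r\in[6JL,7JL]$ and an admissible $\boldsymbol\ell$, so that $H(\boldsymbol\ell)$ has at most $r$ nodes. Place these nodes injectively in $\mathcal U$, complete them to a set $S$ of size $r$, and arrange the added nodes in loops by a permutation. This can be done in $(m)_r$ ways. A uniform permutation has on average at most $1+\log n$ cycles, so at least half of these ways give at most $3\log n$ loops.

By Lemma \ref{lem:pool}, the nodes of $S$ have the prescribed inputs and permitted rules with probability at least
\[
2^{-3J}(1-Cm/n)^{r}(cm/n)^Jm^{-(r+J)}\ge cm^{-r-3J/2}.
\]
In that case $S$ satisfies (a), and it is the core with conditional probability $q_m(r)\ge cL/m$, by Lemma \ref{lem:headstart}. Each core is counted at most $(3J)!$ times, because the core determines the $3J$ paths between gates and forks, and it only remains to match these with the wires of $H$. Finally, $(m)_r\ge cm^r$. The event of the theorem therefore has $\Pp_m$-probability at least
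\begin{equation}
c\cdot L\cdot L^{3J}\cdot m^{-3J/2}\cdot L/m\ge c .
\end{equation}
\qed

\subsection{A delay system with prescribed periods}

The next construction uses standard devices from symbolic dynamics: a spreading error state \cite{Kar}, Turing machines confined between walls \cite{JV}, and free colors that control the number of configurations \cite{HM}.

\begin{lemma}[Prescribed periods]\label{lem:machine}
Let $\gamma_i\in\{0,\ldots,2^i-1\}$, $i\ge0$, be computable in time polynomial in $i$. There is a map $G$ with the following properties. Let $a,b$ be coprime, with $\Lambda=a+b$ odd and large. Put $k=\lfloor\log_2\Lambda\rfloor$, and let $P$ denote the least period of a solution of \eqref{eq:delay}.
\begin{enumerate}[label=(\roman*)]
\item Every solution has $\log_2P\le\sum_{i\le k}\gamma_i+Ck^2$.
\item Some solution has $\log_2P\ge\gamma_k$.
\item Suppose that $\gamma_i\le2^i/(i+2)^2$ for all $i$, and let $A>0$. There is $j$ such that, for large $\Lambda$, there are at least $2^{A\Lambda/k^2}$ solutions, and all but a fraction $2^{-A\Lambda/k^2}$ of them have $\log_2P\ge\min_{k-j\le i\le k}\gamma_i$.
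\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Cells and heads.} Consider a ring of $\Lambda$ cells, and attach time $s$ to the cell $\iota$ with $s\equiv\iota a$ modulo $\Lambda$. Then $s+a$ belongs to the right neighbor, $s+b$ to the left neighbor, and $s+\Lambda$ to the same cell. We use the coordinates $(\iota,\tau)\in\Z^2$, with $\iota\equiv\tau$ modulo $2$, given by
\[
s=\tfrac12(\tau+\iota)a+\tfrac12(\tau-\iota)b .
\]
In these coordinates, adding $a$ or $b$ is a move to the right or left at unit speed.

The symbol $y_s$ is either an error symbol $\dagger$ or a quadruple. The quadruple consists of the new content of the cell, the content recorded at time $s-a$, and the states of the \emph{heads}, if any, that leave the cell to the right and to the left. From $y_{s-a}$ and $y_{s-b}$ one can read the arriving heads, the content of the left neighbor, and the old content of the cell, which was recorded at time $s-a-b$.

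A cell is either a \emph{wall} or an ordinary cell. An ordinary cell has one of $\chi$ colors, a parity bit, an arrow and a tape symbol. Walls, colors and parities never change. A head passes through an ordinary cell without changing direction, and sets the arrow to that direction. It is reflected by a wall, independently of any head on the other side. Its state and the tape symbols change according to the machine of Step 2. Heads are never created. We put $y_s=\dagger$ if $y_{s-a}$ or $y_{s-b}$ is $\dagger$, or if one of the following occurs:
\begin{enumerate}[label=(E\arabic*)]
\item the cell and its left neighbor are ordinary and have the same parity;
\item two heads enter an ordinary cell together;
\item the left neighbor points right, the old content of the cell points left, and no head arrives from the left (a wall points both ways);
\item the machine rejects.
\end{enumerate}
Every large integer is a non-negative combination of $a$ and $b$. So a solution that contains $\dagger$ is identically $\dagger$. Call the other solutions \emph{live}.

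A live solution has a wall, by (E1) and because $\Lambda$ is odd. The walls cut the ring into \emph{segments}. The \emph{size} of a segment is the distance between its walls, so the sizes sum to $\Lambda$. Every head bounces forever between two walls. Two heads in one segment would cross at an interior point, which is a lattice point by the parity of the coordinates. This is excluded by (E2). A segment without a head has fixed arrows, and two adjacent cells then point at each other. This is excluded by (E3). Hence every segment has exactly one head. Conversely, if a segment has one head, all its arrows point towards the head and (E3) does not occur. Different segments do not interact.

\emph{Step 2: The machine.} Put $\delta_i=\lceil2^i/(i+1)\rceil$. In the \emph{start configuration} the tape is blank and the head leaves the left wall in its initial state. From there the machine does the following.
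\begin{enumerate}[label=\arabic*.]
\item It rejects unless the size is a power of two, say $2^i$, and the first $\delta_i-1$ cells have color $0$. It ignores all other colors.
\item It computes $\gamma_i$ and counts in binary through all values of $\gamma_i$ cells, using at least one round trip for each value.
\item It enters an erasing state at the right wall, blanks the tape on its way to the left wall, and returns to the start configuration.
\end{enumerate}
These tasks need space linear in the size, and bounded sizes can be handled in the state of the head. A head that sweeps from wall to wall can emulate each move of an ordinary Turing machine in one round trip. So such a machine exists, and the duration $t_i$ of its run satisfies
\begin{equation}\label{eq:ti}
2^{\gamma_i+1}\le t_i\le2^{\gamma_i+C(i+1)},
\end{equation}
with $C$ independent of $\chi$.

To exclude other periodic behavior we add a timer, with one digit in each cell and one in the head. Every sweep to the right adds one to the timer, an overflow causes rejection, and only the erasing sweep resets it. The base is so large that the run above does not overflow. The erasing state can be entered only at the right wall and left only at the left wall. Any periodic run must then contain a complete erasing sweep, and hence the start configuration.

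The live solutions are therefore obtained by choosing walls so that all sizes are powers of two, and then choosing in each segment the unchecked colors, the parities and the phase of the run. The number of choices in a segment of size $2^i$ lies between
\begin{equation}\label{eq:count}
\chi^{2^i-\delta_i}\qquad\text{and}\qquad2t_i\,\chi^{2^i-\delta_i}.
\end{equation}

\emph{Step 3: Periods.} Shifting $\tau$ by an even number $t$ shifts $s$ by $\Lambda t/2$, and the $t_i$ are even. So every solution has period $\Lambda\prod_{i\le k}t_i$, which gives (i). A solution with period $P$ also has period $\Lambda P$, so its runs have period $2P$. If it has a segment of size $2^i$, then $P\ge t_i/2\ge2^{\gamma_i}$. Taking the sizes from the binary expansion of $\Lambda$ gives (ii).

\emph{Step 4: Counting.} Assume the hypothesis of (iii). By \eqref{eq:ti}, $\log_2(2t_i)\le C2^i/(i+2)^2$. We can thus choose $\chi\ge2$ so large that the numbers $\omega_i=2t_i\chi^{-2^i/(i+2)^2}$ have sum at most $1/2$.

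Summed over the binary expansion of $\Lambda$, the $\delta_i$ amount to at most
\[
k+1+\frac\Lambda{k+1}+\sum_{i\le k}\frac{2^i(k-i)}{(i+1)(k+1)}\le\frac\Lambda{k+1}+\frac{C\Lambda}{k^2}.
\]
By \eqref{eq:count}, the number of solutions is at least
\begin{equation}\label{eq:all}
\chi^{\Lambda-\Lambda/(k+1)-C\Lambda/k^2}.
\end{equation}
Now put $\eta=1/(k-j+1)$. For $i<k-j$ we have $\delta_i-\eta2^i\ge2^i/(i+2)^2$, so a segment of size $2^i$ allows at most $\omega_i\chi^{(1-\eta)2^i}$ choices. Choose one wall and then the successive sizes. The number of live solutions in which all sizes are below $2^{k-j}$ is seen to be at most
\begin{equation}\label{eq:short}
\Lambda\chi^{(1-\eta)\Lambda}\sum_{q\ge1}\Big(\sum_i\omega_i\Big)^q\le\Lambda\chi^{(1-\eta)\Lambda}.
\end{equation}
We have $\eta-1/(k+1)\ge j/(k+1)^2$. Comparing \eqref{eq:short}, plus one for the solution $\dagger$, with \eqref{eq:all} proves (iii) for a large constant $j$.
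\end{proof}

\subsection{Proof of Theorems \ref{th:stretched} and \ref{th:main}}

For Theorem \ref{th:stretched}, take $\gamma_i=2^i-1$ in Lemma \ref{lem:machine} and apply Theorem \ref{th:universal} with $2\lambda$ in place of $\lambda$. With probability at least $c$ we get $\log_2T_n^+\ge2^k-1\ge\Lambda/2-1\ge\lambda n^{1/3}$. The upper bound was proved in Lemma \ref{lem:R}. \qed

\medskip
For Theorem \ref{th:main}, call $\varphi:\Z_{\ge0}\to\Z_{\ge0}$ a \emph{profile} if $\varphi(0)=0$, its increments lie in $\{0,1\}$, and $\varphi(i)$ is computable in time polynomial in $i$. Let $k_n=\lfloor\frac13\log_2n\rfloor$. We claim that for every profile there are $c,C$ such that
\begin{equation}\label{eq:profile}
\Pp\Big(\Big|\Theta_n-\frac{\varphi(k_n)}{3k_n}\Big|\le\frac{C\log\log n}{\log n}\Big)\ge c .
\end{equation}

Take $\gamma_i=\lfloor2^{\varphi(i)}/(i+2)^2\rfloor$ in Lemma \ref{lem:machine}, and work on the event of Theorem \ref{th:universal} with $\lambda=1$. Then $k=k_n+O(1)$. A trajectory of the core consists of a trajectory of the simulator and one of each loop. The loops multiply the least period by a factor between $1$ and $(2n)^{3\log n}$. By Lemma \ref{lem:machine}(i),
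\begin{equation}\label{eq:upper}
\log_2T_n^+\le\sum_{i\le k}\gamma_i+C\log^2n\le\min\big\{2^{\varphi(k)}+C\log^2n,\ C_1\Lambda/k^2\big\}
\end{equation}
for some constant $C_1$.

Apply Lemma \ref{lem:machine}(iii) with $A=C_1+1$. Call a trajectory \emph{short} if the binary logarithm of its least period is below $\min_{k-j\le i\le k}\gamma_i$. The fraction of short trajectories is at most $(1+2^M)2^{-A\Lambda/k^2}$. Each attractor consists of between $1$ and $T_n^+$ trajectories. By \eqref{eq:upper}, the fraction of short attractors is therefore at most $(1+2^M)2^{-\Lambda/k^2}=o(1)$. For each of the three choices of $T_n$ we obtain
\[
c\,2^{\varphi(k_n)}/\log^2n\le1+\log_2T_n\le C\,2^{\varphi(k_n)}\log^2n,
\]
which proves \eqref{eq:profile}.

Part (i) follows with $\varphi(i)=\lfloor3\theta i\rfloor$. For part (ii), take
\[
\varphi(i)=\#\{1\le l\le i:\lfloor\sqrt{\log_2l}\rfloor\text{ is even}\}.
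\]
The sequence $\varphi(i)/i$ has lower limit $0$, upper limit $1$, and increments that tend to zero. Every point of $[0,1]$ is thus a limit point. Since $k_n$ takes every large integer value, \eqref{eq:profile} gives the bound in (ii), with one constant $c$ for all $\theta$. If $\Theta_n$ converged in distribution, the portmanteau theorem would give the limit an atom of mass at least $c$ at every $\theta\in[0,1/3]$. This is impossible. \qed

\subsection{Proof of Theorem \ref{th:tail}}

Here we can afford to prescribe $O(\log n)$ wire lengths exactly. This allows a network that has no short trajectory at all.

Let $a=2^k$. The \emph{counter} has nodes $O_1,\ldots,O_k$ and $F_1,\ldots,F_{k-1}$ with
\begin{gather*}
O_1(t+1)=1\oplus O_1(t),\\
F_i(t+1)=F_i(t)\oplus O_i(t),\qquad O_{i+1}(t+1)=F_i(t)\wedge O_i(t),
\end{gather*}
and nodes $X,V,Y$ with
\[
X(t+1)=Z(t)\oplus Y(t),\quad V(t+1)=Z(t)\wedge Y(t),\quad Y(t+1)=V(t)\oplus O_k(t).
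\]
Here $Z$ is the last node of a chain of $a-1$ one-input nodes that is fed by $X$ and contains an even number of negations. In total, $a$ nodes have one input and $2k+1$ nodes have two.

\begin{lemma}\label{lem:counter}
Every period of every trajectory of the counter is a multiple of $2^{a/2}+1$.
\end{lemma}

\begin{proof}
The node $F_i$ alternates at the successive ones of $O_i$. By induction, $O_i$ is the indicator of one residue class modulo $2^i$. Choose $t_0$ such that $O_k(t-1)=1$ exactly when $t\equiv t_0$ modulo $a$. We have
\[
Z(t+a)=Z(t)\oplus Y(t),\qquad Y(t+2)=\big(Z(t)\wedge Y(t)\big)\oplus O_k(t+1).
\]
Let $\psi_i$ be the frequency of ones of $Y$ on the class $t_0+2i$ modulo $a$. Along a class, $Z$ changes exactly when $Y=1$. So $Z=1$ at half of the times at which $Y=1$. Hence $\psi_{i+1}=\psi_i/2$ for $0\le i<a/2-1$, and $\psi_0=1-\psi_{a/2-1}/2$. This gives $\psi_0=2^{a/2}/(2^{a/2}+1)$. A period $P$ of the trajectory is also a period of $l\mapsto Y(t_0+la)$, so $P\psi_0$ is an integer.
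\end{proof}

Let $m_1=\lceil\lambda^{1/2}n^{2/3}\rceil$ and $z=m_1/n$. By \eqref{eq:crit} and \eqref{eq:g}, $|z-g_n(z)|\le Cz^2$. The relative entropy of Bernoulli$(z)$ with respect to Bernoulli$(g_n(z))$ is therefore at most $Cz^3$. The standard lower bound for binomial probabilities gives
\[
\Pp(U_n\ge m_1)\ge\Pp(N_n(m_1)=m_1)\ge\frac{\e^{-Cnz^3}}{n+1}\ge\e^{-C\lambda^{3/2}},
\]
where we used $\lambda^{3/2}\ge\log^2n$. By \eqref{eq:Utail}, there is a constant $C_2$ such that
\begin{equation}\label{eq:Ularge}
\Pp(m_1\le U_n\le C_2m_1)\ge\e^{-C\lambda^{3/2}}.
\end{equation}

Fix $m$ in this range, and choose $a=2^k\in[2\lambda n^{1/3},4\lambda n^{1/3})$. If $\lambda n^{-2/3}$ is at most a small constant, then $m/n$ is small and the counter has $r=a+2k+1\le m/2$ nodes. By Lemma \ref{lem:pool}, the expected number of copies of the counter in the reduced network is at least
\[
\tfrac14(m)_r\,(1-Cm/n)^a\,(cm/n)^{2k+1}\,m^{-(r+2k+1)}\ge\exp\Big(-\frac{Ca^2}m-\frac{Cam}n-C\log^2n\Big).
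\]
The right-hand side is at least $\e^{-C\lambda^{3/2}}$. Every node of the counter can be reached from $X$ by following inputs, and slots are ordered. So a copy is determined by the position of $X$, and there are at most $m$ copies. Hence a copy exists with $\Pp_m$-probability at least $\e^{-C\lambda^{3/2}}$.

A copy has no inputs outside itself in the reduced network. Every trajectory of the whole network thus restricts to a trajectory of the counter, and Lemma \ref{lem:counter} gives $\log_2T_n^-\ge a/2\ge\lambda n^{1/3}$. With \eqref{eq:Ularge} and Lemma \ref{lem:R}, this proves \eqref{eq:tail}. Finally, taking $\lambda=\varepsilon n^{2/3}$ gives $\E[T_n^-]\ge2^{\varepsilon n}\e^{-C\varepsilon^{3/2}n}$, which is at least $\e^{cn}$ for small $\varepsilon$. \qed

\section{Conclusions and discussion}\label{sec:conclusion}

We have described the critical Kauffman network by two finite-pool queues. The first leaves of order $n^{2/3}$ nodes unserved, and the second needs a head start of order $n^{1/3}$ to serve the rest. At these scales the cost of one more gate is balanced by the freedom in the lengths of three more wires. Every finite design therefore has non-vanishing probability, and by Theorem \ref{th:universal} so does every finite program. This explains why the number of non-frozen nodes has a scaling limit while the exponent of the attractor length has none.

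The constants in Theorem \ref{th:main} are very small, since they pay for a component that encodes a Turing machine. The theorem rules out an asymptotic law, but it does not predict oscillations that are visible in simulations.

Theorems \ref{th:stretched} and \ref{th:main} do not cover attractors weighted by the size of their basins, which is the weighting in Kauffman's experiments. The simulator runs only when the clock \eqref{eq:clock} selects a single residue class, and we do not expect a random initial state to achieve this. Theorem \ref{th:tail} shows that a random state reaches an attractor of length at least $2^{n^{1/3}}$ with probability at least $\e^{-C\log^2n}$. Whether this probability is bounded away from zero remains open.

Finally, we used $K\le4$ only for the first inequality in \eqref{eq:g}. For large $K$ this inequality fails, and the freezing queue empties while a positive fraction of the nodes is still in the pool. Treating those models requires a different way of starting the queue.

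\end{document}
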